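\documentclass[12pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rend}{\hfill$\blacktriangleleft$}

\title{The growth of branching processes in varying environments: classification and exact integral tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the almost sure growth of an arbitrary, possibly defective, branching process in varying environments $(Z_n)_{n\in\mathbb{N}_0}$, with no moment or regularity assumption. On survival, the process follows a deterministic rate of growth exactly when a series built from its relative family sizes converges. When this series diverges, only a random normalisation $C_n(U)$ captures $Z_n$. We give necessary and sufficient tests, of Kolmogorov--Erd\H{o}s--Feller type, for the upper and lower envelopes of $Z_n/C_n(U)$. They yield a law of the iterated logarithm which has the same form for all offspring laws. We also determine which families of rates of growth can coexist.
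\end{abstract}

\section{Introduction}

In a branching process in varying environments (BPVE), individuals reproduce independently, with a law that depends on their generation. If this law is fixed and has finite mean, one obtains a Bienaym\'e--Galton--Watson (BGW) process, and a single deterministic sequence gives the population size on the whole survival event. Varying the law, or just allowing an infinite mean, destroys this picture. Different parts of the survival event may need different sequences, and on some parts no sequence may work. The basic problem is to describe how an arbitrary BPVE grows on all of its survival event.

The known criteria, most recently those of Iyer~\cite{iyer}, decide whether a prescribed sequence captures the population with positive probability. They leave open what happens on the part of the survival event that no sequence captures. This part can be everything, as it is for the standard examples of BGW processes with infinite mean.

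In this article we treat the whole survival event, for all offspring laws. The behaviour of the process is governed by a clock $\tau_n$ which can be read from the family tree. If the clock converges, the population follows one of countably many deterministic rates. If it diverges, the population fluctuates forever around a random normalisation $C_n(U)$. Our main result determines exactly which monotone boundaries these fluctuations cross infinitely often. In particular,
\[
\limsup_{n\to\infty}\frac{Z_n}{C_n(U)\log\tau_n}=1
\]
for every BPVE, almost surely on the part of the survival event without a deterministic rate.

The main difficulty is that $U$ depends on the entire future, and that there is no scaling limit to compare with. We use Heyde's martingales as conditional distribution functions of $U$. An envelope is crossed when $U$ lies far in a tail of its own conditional law, and we prove a general test for this in terms of Hellinger increments. Two one-generation estimates, with absolute constants, make the test explicit.

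\subsection{Model and background}

Let $(X_{n,j})_{n\in\mathbb{N}_0,j\in\mathbb{N}}$ be independent random variables with values in $\mathbb{N}_0\cup\{\infty\}$, where $X_{n,j}$ has the law of a generic variable $X_n$. Set
\[
Z_0=1,\qquad Z_{n+1}=\sum_{j=1}^{Z_n}X_{n,j},
\]
with $\infty$ absorbing. Let $\F_n$ be generated by the offspring numbers of the individuals in the finite generations before $n$. Note that $\F_n$ is generated by a countable partition. We write
\[
q:=\PP(\exists n\colon Z_n=0),\qquad r:=\PP(\forall n\colon Z_n<\infty),\qquad \cS:=\{\forall n\colon 0<Z_n<\infty\}.
\]
Thus $\PP(\cS)=r-q$, and we assume throughout that $q<r$, since otherwise there is no growth to describe. As in~\cite{iyer}, a positive sequence $(c_n)$ is a \emph{growth scale} if, with positive probability, $Z_n/c_n$ is bounded away from $0$ and $\infty$. It is a \emph{rate of growth} if, with positive probability, $Z_n/c_n$ has a limit in $(0,\infty)$.

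For BGW processes with finite mean, rates of growth are given by the theorems of Kesten--Stigum~\cite{ks} and Seneta--Heyde~\cite{seneta,heyde}. For infinite mean, limit theorems for slowly varying functions of $Z_n$ go back to Darling~\cite{darling} and Grey~\cite{grey}. Schuh and Barbour~\cite{sb} classified the possible normalisations using inverse generating functions, and Cohn and Pakes~\cite{cp} obtained rates of convergence involving an extreme value law. Related results hold in heavy-tailed random environments~\cite{hz} and in continuous state space~\cite{fm}.

In varying environments, sufficient conditions for a single rate of growth appear in~\cite{db,bd,kersting}. MacPhee and Schuh~\cite{ms} found a BPVE with two rates, and D'Souza~\cite{dsouza} one with infinitely many. Iyer~\cite{iyer} characterised $L^1$ convergence of $Z_n/\E Z_n$, and gave necessary and sufficient conditions, in terms of truncated offspring laws, for a given sequence to be a growth scale.

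We use one earlier result on BPVEs, the Church--Lindvall theorem~\cite{church,lindvall} in its defective form~\cite{km} (see also~\cite{iyer}): the limit $Z_\infty:=\lim_n Z_n$ exists almost surely in $\mathbb{N}_0\cup\{\infty\}$, and
\begin{equation}\label{eq:CL}
\PP(0<Z_\infty<\infty)>0\quad\Longrightarrow\quad\sum_n\PP(X_n\neq1)<\infty .
\end{equation}

\subsection{Main results}

Let $\Phi_n(\theta):=\E[e^{-\theta Z_n}]$, with $e^{-\infty}=0$. On $(0,\infty)$ this function decreases continuously and strictly from $\PP(Z_n<\infty)\geq r$ to $\PP(Z_n=0)\leq q$. So for each $s\in(q,r)$ there is a unique $C_n(s)\in(0,\infty)$ with
\[
\E\big[e^{-Z_n/C_n(s)}\big]=s,
\]
and $C_n(s)$ is continuous and strictly increasing in $s$. Let $\nu_n$ be the smallest median of $X_n$, and set $\beta_n(\theta):=\E[\min\{1,\theta^2(X_n-\nu_n)^2\}]$, with $\beta_n:=1$ if $\nu_n=\infty$. Define
\begin{equation}\label{eq:R}
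R:=\Big\{s\in(q,r)\colon \sum_{n=0}^\infty C_n(s)\,\beta_n\big(1/C_{n+1}(s)\big)<\infty\Big\}.
\end{equation}
Our first theorem splits the survival event according to the type of growth.

\begin{thm}\label{thm:class}
For every BPVE the set $R$ is open and, almost surely on $\cS$, the limit $U:=\lim_n\Phi_n(1/Z_n)$ exists in $(q,r)$. Moreover:
\begin{enumerate}
\item\label{it:rates} Let $I$ be a connected component of $R$, and $s\in I$. Then, almost surely,
\[
\cS\cap\{U\in I\}=\Big\{0<\lim_{n\to\infty}\frac{Z_n}{C_n(s)}<\infty\Big\}.
\]
The probability of this event is the length of $I$, and on it $Z_n/C_n(U)\to1$.
\item\label{it:none} Let $\cN:=\cS\cap\{U\notin R\}$. The law of $U$ restricted to $\cN$ is Lebesgue measure on $(q,r)\setminus R$. For every positive sequence $(c_n)$ and every $K>1$,
\begin{equation}\label{eq:disperse}
\PP\big(\cN\cap\{c_n\leq Z_n\leq Kc_n\}\big)\to0 .
\end{equation}
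For every event $A\subseteq\cN$ in $\F_\infty$ and every $t>0$,
\begin{equation}\label{eq:exp}
\PP\big(A\cap\{Z_n>tC_n(U)\}\big)\to e^{-t}\,\PP(A).
\end{equation}
\item\label{it:scales} A sequence $(c_n)$ is a growth scale if and only if $c_n/C_n(s)$ is bounded away from $0$ and $\infty$ for some $s\in R$. It is a rate of growth if and only if this ratio converges in $(0,\infty)$ for some $s\in R$.
\end{enumerate}
\end{thm}

\begin{rmq}
Thus one sequence works on all of $\cS$ if and only if $R=(q,r)$, and some sequence works on part of $\cS$ if and only if $R\neq\emptyset$. \rend
\end{rmq}

\begin{rmq}
The method behind Theorem~\ref{thm:class} is classical. The martingales we use are Heyde's~\cite{heyde}, and the splitting of $(q,r)$ is that of Schuh and Barbour~\cite{sb}, who call the points of $R$ irregular. It was carried over to varying environments in~\cite{ms,dsouza}. The series in~\eqref{eq:R} is a variant of the criteria in~\cite{dsouza,iyer}, and~\eqref{eq:exp} is an analogue for general BPVEs of the extreme value limit in~\cite{cp}. We give a full proof, because our main result rests on it. \rend
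\end{rmq}

To state that result, define the clock by
\[
\kappa_n:=\sum_{j=1}^{Z_n}\Big(\frac{X_{n,j}}{Z_{n+1}}-\frac1{Z_n}\Big)^2,\qquad \tau_n:=\sum_{m<n}\kappa_m ,
\]
with $\kappa_n:=1$ if $Z_{n+1}\in\{0,\infty\}$. On $\cS$, the quantity $\kappa_n+1/Z_n$ is the probability that two individuals sampled with replacement from generation $n+1$ have the same parent. In particular $0\leq\kappa_n\leq1$. Also, let $D_n$ be the smallest median of $Z_{n+1}$ given $\F_n$, and for $a>0$ set
\begin{equation}\label{eq:ell}
\ell_n(a):=\min\Big\{a,\ \E\Big[\min\big\{1,\,a\big(\sqrt{Z_{n+1}/D_n}-1\big)^2\big\}\,\Big|\,\F_n\Big]\Big\},
\end{equation}
with $\ell_n(a):=a$ if $D_n\in\{0,\infty\}$.

\begin{thm}\label{thm:tests}
The following hold for every BPVE.
\begin{enumerate}
\item\label{it:clock} Almost surely, $\cN=\cS\cap\{\tau_\infty=\infty\}$.
\item\label{it:upper} Let $(b_n)$ be an adapted non-decreasing sequence in $[1,\infty)$. Almost surely on $\cN$,
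\[
Z_n>b_nC_n(U)\ \text{infinitely often}\quad\Longleftrightarrow\quad\sum_{n=0}^\infty e^{-b_n}\min\{1,b_n^2\kappa_n\}=\infty .
\]
\item\label{it:lower} Let $(a_n)$ be an adapted non-increasing sequence in $(0,1]$. Almost surely on $\cN$,
\[
Z_n<a_nC_n(U)\ \text{infinitely often}\quad\Longleftrightarrow\quad\sum_{n=0}^\infty \ell_n(a_n)=\infty .
\]
\end{enumerate}
\end{thm}

\begin{rmq}
Items~\ref{it:upper} and~\ref{it:lower} play the role of the tests of Kolmogorov, Erd\H{o}s~\cite{erdos} and Feller~\cite{feller} for sums of independent variables. Those tests require conditions on the summands, whereas here there are none. The series in Item~\ref{it:upper} does not even involve the offspring laws. Item~\ref{it:clock} is similar in spirit to the overlap criterion for directed polymers~\cite{ch}. By conditioning, all our results apply to random environments. \rend
\end{rmq}

\begin{cor}\label{cor:lil}
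For every BPVE, almost surely on $\cS\cap\{\tau_\infty=\infty\}$,
\begin{equation}\label{eq:lil}
1\leq\limsup_{n\to\infty}\frac{Z_n/C_n(U)-\log\tau_n}{\log\log\tau_n}\leq3 .
\end{equation}
Both bounds are attained by suitable BPVEs.
\end{cor}

To our knowledge, the tests are new even for BGW processes, where they take the following form.

\begin{cor}\label{cor:bgw}
Suppose that every $X_n$ has the law of an $\mathbb{N}_0$-valued variable $X$, and let $(a_n)$, $(b_n)$ be as in Theorem~\ref{thm:tests}. In both cases below $R=\emptyset$, and the statements hold almost surely on survival.
\begin{enumerate}
\item Let $\PP(X>x)$ be regularly varying with index in $(-1,0)$. Then $Z_n>b_nC_n(U)$ infinitely often if and only if $\sum_n e^{-b_n}=\infty$, and $Z_n<a_nC_n(U)$ infinitely often if and only if $\sum_n a_n=\infty$.
\item Let $\PP(X>x)\sim c/x$ with $c>0$. Then $Z_n>b_nC_n(U)$ infinitely often if and only if $\sum_{n\geq2} b_ne^{-b_n}/(n\log n)=\infty$. In particular,
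\[
\limsup_{n\to\infty}\frac{Z_n}{C_n(U)\log\log\log n}=1 .
\]
\end{enumerate}
\end{cor}

Finally, openness is the only constraint on $R$.

\begin{thm}\label{thm:realise}
Let $0\leq q<r\leq1$ and let $O\subseteq(q,r)$ be open. There is a BPVE with these values of $q$ and $r$ and with $R=O$, such that for $n\geq1$ each $X_n$ has mean $3$ and takes at most two values.
\end{thm}

\begin{rmq}
This completes the line of examples in~\cite{ms,dsouza}. The rates of growth of a BPVE can form any countable linear order, with any positive probabilities of total mass at most one. The remaining mass can be divided arbitrarily between extinction, explosion and $\cN$. \rend
\end{rmq}

\subsection{Organisation of the paper}

Theorems~\ref{thm:class},~\ref{thm:tests} and~\ref{thm:realise} are proved in Sections~\ref{sec:class},~\ref{sec:tests} and~\ref{sec:realise}, and the corollaries in Section~\ref{sec:cor}. Section~\ref{sec:realise} does not depend on Section~\ref{sec:tests}.

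In the proofs, $K$ and $c$ are positive constants which may change from line to line, and $x\asymp y$ means $cy\leq x\leq Ky$. In Lemmas~\ref{lem:one},~\ref{lem:upper} and~\ref{lem:lower} the constants are absolute. We use two standard facts.

First, if $y_0$ is a median of a bounded variable $Y$, then
\begin{equation}\label{eq:median}
\Var Y\leq\E[(Y-y_0)^2]\leq2\Var Y .
\end{equation}

The second is the \emph{conditional Borel--Cantelli lemma}. If $(\mathcal G_j)$ is a filtration and $V_j\geq0$, then $\sum_jV_j<\infty$ almost surely on $\{\sum_j\E[V_j\mid\mathcal G_j]<\infty\}$, as one sees by stopping the second series. If also $V_j\leq1$ and $V_j$ is $\mathcal G_{j+1}$-measurable, then almost surely the two series converge or diverge together. In the divergent case their partial sums are asymptotically equivalent.

\section{Proof of Theorem~\ref{thm:class}}\label{sec:class}

\subsection{Heyde martingales}

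Write $\theta_n(s):=1/C_n(s)$ and $\psi_n(\theta):=-\log\E[e^{-\theta X_n}]$. Since $q<r$, the function $\psi_n$ is finite, positive, increasing and concave on $(0,\infty)$. Hence $\psi_n(\theta)/\theta$ is non-increasing. From $\Phi_{n+1}=\Phi_n\circ\psi_n$ we get
\[
\theta_n(s)=\psi_n(\theta_{n+1}(s)).
\]
Therefore
\[
G_n(s):=e^{-Z_n\theta_n(s)}
\]
is a bounded martingale with mean $s$, and $\zeta(s):=\lim_nZ_n\theta_n(s)$ exists almost surely in $[0,\infty]$. For $\lambda>0$, set
\[
\phi_s(\lambda):=\E[e^{-\lambda\zeta(s)}]=\lim_{n\to\infty}\Phi_n(\lambda\theta_n(s)),
\]
and let $R^*$ be the set of $s\in(q,r)$ with $\PP(0<\zeta(s)<\infty)>0$. Equivalently, $s\in R^*$ when $\phi_s$ is not constant.

\begin{lem}\label{lem:components}
The set $R^*$ is open. If $I$ is its component containing $s$, then $\phi_s$ is a decreasing bijection from $(0,\infty)$ to $I$, the length of $I$ is $\PP(0<\zeta(s)<\infty)$, and $\theta_n(s')/\theta_n(s)\to\phi_s^{-1}(s')$ for all $s'\in I$.
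\end{lem}

\begin{proof}
For $s\in R^*$, the function $\phi_s$ is a decreasing bijection onto
\[
I_s:=\big(\PP(\zeta(s)=0),\,\PP(\zeta(s)<\infty)\big)\subseteq(q,r),
\]
and $s=\phi_s(1)\in I_s$. Let $s'\in(q,r)$. If $\phi_s(\lambda)>s'$, then $\theta_n(s')>\lambda\theta_n(s)$ for large $n$, and the same holds with both inequalities reversed. So $\theta_n(s')/\theta_n(s)$ tends to $\phi_s^{-1}(s')$ if $s'\in I_s$, and to $0$ or $\infty$ otherwise. It follows that every $s'\in I_s$ lies in $R^*$ and has $I_{s'}=I_s$. The open intervals $I_s$ thus partition $R^*$, and are its components.
\end{proof}

Let $q':=\PP(Z_\infty<\infty)\in[q,r]$. Since $\Phi_n(\theta)\to\E[e^{-\theta Z_\infty}]$, for $s\in(q,r)$ we have
\begin{equation}\label{eq:theta}
\lim_n\theta_n(s)\in(0,\infty)\ \text{ if }s<q',\qquad \lim_n\theta_n(s)=0\ \text{ if }s\geq q'.
\end{equation}
If $q'>q$, then $(q,q')$ is a component of $R^*$.

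\subsection{Identification of $R^*$}

In the next lemma $X$ is any of the $X_n$, and we drop the index from $\psi_n$, $\nu_n$ and $\beta_n$. Set
\[
\Delta(\theta):=\psi(\theta/2)-\psi(\theta)/2\geq0 .
\]

\begin{lem}\label{lem:one}
If $\psi(\theta)\leq1/2$, then $\theta\nu\leq2$ and $\Delta(\theta)\asymp\beta(\theta)$.
\end{lem}

\begin{proof}
We have $e^{-1/2}\leq\E[e^{-\theta X}]\leq(1+e^{-\theta\nu})/2$, which gives $\theta\nu\leq2$. Let $Y:=e^{-\theta X/2}$. Then $\E Y\geq e^{-1/2}$, so
\[
2\Delta(\theta)=\log\big(1+\Var Y/(\E Y)^2\big)\asymp\Var Y .
\]
The number $y_0:=e^{-\theta\nu/2}$ is a median of $Y$, and $\theta\nu\leq2$ gives $|Y-y_0|\asymp\min\{1,\theta|X-\nu|\}$. Now apply~\eqref{eq:median}.
\end{proof}

\begin{lem}\label{lem:R}
We have $R^*=R$.
\end{lem}

\begin{proof}
If $s<q'$, then $s\in R^*$. By~\eqref{eq:CL}, $\nu_n=1$ and $\beta_n\leq\PP(X_n\neq1)$ for large $n$, so $s\in R$ by~\eqref{eq:CL} and~\eqref{eq:theta}.

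Now let $s\geq q'$, and write $\theta_n=\theta_n(s)$ and $\Delta_n:=\psi_n(\theta_{n+1}/2)-\theta_n/2$. By~\eqref{eq:theta} and Lemma~\ref{lem:one}, $s\in R$ if and only if $\sum_n\Delta_n/\theta_n<\infty$.

Suppose $s\in R^*$. When $Z_n<\infty$,
\[
\E\big[\sqrt{G_{n+1}(s)}\mid\F_n\big]=\sqrt{G_n(s)}\,e^{-Z_n\Delta_n}.
\]
Hence $\sum_n\sqrt{G_n(s)}(1-e^{-Z_n\Delta_n})$ has expectation at most $1$. On the event $\{0<\zeta(s)<\infty\}$ this gives $\sum_nZ_n\Delta_n<\infty$, and so $\sum_n\Delta_n/\theta_n<\infty$.

Conversely, suppose that $\delta_n:=2\Delta_n/\theta_n$ is summable. For $u\geq1/2$, concavity gives
\[
\psi_n(u\theta_{n+1})\leq2u\,\psi_n(\theta_{n+1}/2)=u(1+\delta_n)\theta_n .
\]
Choose $n$ with $\prod_{k\geq n}(1+\delta_k)\leq3/2$. Iterating, $\psi_n\circ\dots\circ\psi_{m-1}(\theta_m/2)\leq3\theta_n/4$ for all $m>n$. Thus $\phi_s(1/2)\geq\Phi_n(3\theta_n/4)>s=\phi_s(1)$, and $s\in R^*$.
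\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Almost surely, $\zeta(s)$ exists for all rational $s\in(q,r)$, is non-increasing in $s$, and lies in $\{0,\infty\}$ for rational $s\notin R$. We have
\[
\E[e^{-\zeta(s)};\cS]=s-q,\qquad\E[1-e^{-\zeta(s)};\cS]=r-s .
\]
So, almost surely on $\cS$, $\zeta(s)\to\infty$ as $s\downarrow q$ and $\zeta(s)\to0$ as $s\uparrow r$. On $\cS$ there are now two cases.

Suppose that $0<\zeta(s)<\infty$ for some rational $s$, lying in a component $I$ of $R$. By Lemma~\ref{lem:components}, $\zeta(s')=\phi_s^{-1}(s')\zeta(s)$ for all $s'\in I$. Hence there is a unique $U\in I$ with $\zeta(U)=1$.

Otherwise, there is $U\in(q,r)$ such that
\begin{equation}\label{eq:switch}
\zeta(s)=\infty\ \text{ for }s<U,\qquad\zeta(s)=0\ \text{ for }s>U .
\end{equation}
Here $U\notin R$, because the values of $\zeta$ on a component of $R$ are proportional.

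In both cases, for large $n$ we have $Z_n\theta_n(s)>1$ if $s<U$, and $Z_n\theta_n(s)<1$ if $s>U$. This says that $\Phi_n(1/Z_n)\to U$. Item~\ref{it:rates} follows from Lemma~\ref{lem:components}, and the second case is the event $\cN$.

For $s<s'$, by~\eqref{eq:switch},
\[
\PP(\cN\cap\{s<U<s'\})\leq\E[e^{-\zeta(s')}-e^{-\zeta(s)}]=s'-s .
\]
So the law of $U$ on $\cN$ is dominated by Lebesgue measure on $(q,r)\setminus R$. By Item~\ref{it:rates} the two measures have the same mass, so they are equal.

To prove~\eqref{eq:disperse}, it suffices to consider subsequences along which $\Phi_n(1/c_n)$ converges, say to $u$. On $\cN\cap\{U>u\}$, pick $s\in(\max\{u,q\},U)$. Eventually $c_n<C_n(s)$ along the subsequence, so $Z_n/c_n\to\infty$. Likewise $Z_n/c_n\to0$ on $\cN\cap\{U<u\}$. As $\cN\cap\{U=u\}$ is null,~\eqref{eq:disperse} follows. Consequently, an event of positive probability on which $Z_n/c_n$ is bounded away from $0$ and $\infty$ must meet one of the countably many events in Item~\ref{it:rates} with positive probability. This proves Item~\ref{it:scales}.

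It remains to prove~\eqref{eq:exp}. For each $s$, almost surely $|e^{-\zeta(s)}-\one_{\cN\cap\{U<s\}}|\leq\one_{\cN^c}$, and so
\[
\big|G_n(s)-\PP(\cN\cap\{U<s\}\mid\F_n)\big|\leq\PP(\cN^c\mid\F_n).
\]
Since $\F_n$ is generated by a countable partition, we may take $s$ to be $\F_n$-measurable. We take the solution of $Z_n\theta_n(s)=t$, which by~\eqref{eq:switch} exists for large $n$ on $\cN$. L\'evy's zero-one law gives
\[
\PP\big(\cN\cap\{Z_n>tC_n(U)\}\mid\F_n\big)\to e^{-t}\one_{\cN}\quad\text{almost surely}.
\]
Multiply by $\PP(A\mid\F_n)$, which tends to $\one_A$ in $L^1$, and take expectations.
\end{proof}

\section{Proof of Theorem~\ref{thm:tests}}\label{sec:tests}

\subsection{Reduction to a test for martingales}

We first state a general test, which does not involve branching. Let $(\F_n)_{n\geq n_0}$ be a filtration generated by countable partitions, let $\cE\in\F_\infty$, and let $U$ be $\F_\infty$-measurable with $s_0<U<s_1$ on $\cE$. For each $s\in[s_0,s_1]$, let $(p_n(s))_{n\geq n_0}$ be a martingale with values in $[0,1]$. Assume that:
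\begin{itemize}
\item $s\mapsto p_n(s)$ is continuous and non-decreasing, and is strictly increasing on the event $\cE$;
\item for each $s$, we have $p_n(s)\to\one_{\{U<s\}}$ almost surely on $\cE$.
\end{itemize}
Define
\[
J_n(s):=\E\Big[\big(\sqrt{p_{n+1}(s)}-\sqrt{p_n(s)}\big)^2\,\Big|\,\F_n\Big],\qquad\Gamma_n(s):=\Var\big(p_{n+1}(s)\mid\F_n\big).
\]
Such Hellinger increments are a standard tool in the study of absolute continuity~\cite[Chapter~IV]{js}. By the martingale property,
\begin{equation}\label{eq:J}
J_n(s)=2\sqrt{p_n(s)}\Big(\sqrt{p_n(s)}-\E\big[\sqrt{p_{n+1}(s)}\mid\F_n\big]\Big).
\end{equation}
Hence $\E\sum_nJ_n(s)\leq2$. Also $\Gamma_n(s)\leq4J_n(s)$. Put $p_*:=e^{-4}$.

\begin{prop}\label{prop:test}
Let $L_n\colon(0,p_*]\to[0,\infty)$ be non-decreasing $\F_n$-measurable random functions. Suppose there is a constant $K$ such that, whenever $\eps$ and $p=p_n(s)$ lie in $(0,p_*]$,
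\begin{align}
J_n(s)&\leq KL_n(\eps)&&\text{if }\eps\leq p\leq8\eps,\label{eq:H1}\\
L_n(\eps)&\leq K\big(\sqrt{\eps/p}\,J_n(s)+\Gamma_n(s)\big)&&\text{if }\eps\leq2p.\label{eq:H2}
\end{align}
Let $(\eps_n)$ be an adapted non-increasing sequence in $(0,p_*/8]$. Then, almost surely on $\cE$,
\[
p_n(U)<\eps_n\ \text{infinitely often}\quad\Longleftrightarrow\quad\sum_nL_n(\eps_n)=\infty .
\]
\end{prop}

The hypotheses will be checked with two lemmas. In the first, $X$, $\psi$, $\nu$, $\beta$ and $\Delta$ are as in Lemma~\ref{lem:one}. The variables $X^{(1)},\dots,X^{(z)}$ are independent copies of $X$ with sum $S$, and $\kappa:=\sum_j(X^{(j)}/S-1/z)^2$, with $\kappa:=1$ if $S\in\{0,\infty\}$.

\begin{lem}\label{lem:upper}
If $\psi(\theta)\leq1/2$ and $t:=z\psi(\theta)\geq4$, then
\[
\E[\min\{1,t^2\kappa\}]\asymp1-e^{-z\Delta(\theta)}\asymp\min\{1,z\beta(\theta)\}.
\]
\end{lem}

\begin{lem}\label{lem:lower}
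Let $S$ be any $[0,\infty]$-valued variable with median $D$, and define $\ell$ from $S$ and $D$ as in~\eqref{eq:ell}. Let $\eta:=1-e^{-\theta S}$ with $\theta>0$, suppose that $p:=\E\eta\in(0,p_*]$, and set $J:=\E[(\sqrt\eta-\sqrt p)^2]$. Then
\[
J\leq K\ell(p),\qquad\text{and}\qquad\ell(\eps)\leq K\big((\eps/p)J+\Var\eta\big)\quad\text{for all }\eps>0 .
\]
\end{lem}

We deduce the theorem now, and prove these three statements afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:tests}]
Write $\xi_n:=Z_n/C_n(U)$. By~\eqref{eq:exp}, almost surely on $\cN$,
\begin{equation}\label{eq:osc}
\limsup_n\xi_n=\infty,\qquad\liminf_n\xi_n=0 .
\end{equation}
We may therefore replace $b_n$ by $\max\{b_n,7\}$ and $a_n$ by $\min\{a_n,e^{-7}\}$. Indeed, by~\eqref{eq:osc} and monotonicity, this does not change the events in question. It changes the terms of the two series by bounded factors; for the second series, note that $\ell_n(a)$ is non-decreasing and $\ell_n(a)/a$ is non-increasing in $a$.

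Up to a null set, $\cN$ is the union of the events $\cE=\cN\cap\{s_0<U<s_1\}$ over rationals $q'<s_0<s_1<r$. Fix such an event. By~\eqref{eq:theta}, choose $n_0$ with $\theta_n(s_0)\leq1/2$ for $n\geq n_0$.

\emph{Item~\ref{it:upper}.} Take $p_n(s)=G_n(s)$, and set
\[
k_n(t):=\E[\min\{1,t^2\kappa_n\}\mid\F_n],\qquad L_n(\eps):=\eps\,k_n(\log(1/\eps)).
\]
The function $L_n$ is non-decreasing, because $t\mapsto e^{-t}\min\{1,t^2\kappa_n\}$ is non-increasing for $t\geq2$. Suppose $p=p_n(s)=e^{-t}$ with $4\leq t<\infty$. By~\eqref{eq:J} and Lemma~\ref{lem:upper}, applied to $X_n$ with $z=Z_n$ and $\theta=\theta_{n+1}(s)$,
\begin{equation}\label{eq:Jk}
J_n(s)=2p\big(1-e^{-z\Delta(\theta)}\big)\asymp p\,k_n(t).
\end{equation}
Write $\eps=e^{-b}$. If $\eps\leq p\leq8\eps$, then $t\leq b$, and~\eqref{eq:H1} follows. For~\eqref{eq:H2}, note that $k_n(b)\leq\max\{1,b/t\}^2k_n(t)$. If $b\geq t$, then $b/t\leq1+(b-t)/4\leq(p/\eps)^{1/4}$. So whenever $\eps\leq2p$,
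\[
L_n(\eps)\leq\eps\sqrt{2p/\eps}\,k_n(t)\leq K\sqrt{\eps/p}\,J_n(s).
\]
Proposition~\ref{prop:test} with $\eps_n=e^{-b_n}$ now shows that, on $\cE$, we have $\xi_n>b_n$ infinitely often if and only if
\begin{equation}\label{eq:pred}
\sum_ne^{-b_n}k_n(b_n)=\infty .
\end{equation}
Item~\ref{it:upper} follows from the conditional Borel--Cantelli lemma.

\emph{Item~\ref{it:lower}.} Reverse the orientation: take $p_n(s)=1-G_n(-s)$ on $[-s_1,-s_0]$, with $-U$ in place of $U$, and $L_n=\ell_n$. Lemma~\ref{lem:lower}, applied to the conditional law of $Z_{n+1}$, gives~\eqref{eq:H1} because $\ell_n(8\eps)\leq8\ell_n(\eps)$. It gives~\eqref{eq:H2} because $\eps/p\leq\sqrt{2\eps/p}$ for $\eps\leq2p$. Now apply Proposition~\ref{prop:test} with $\eps_n=1-e^{-a_n}$, noting that $\ell_n(\eps_n)\asymp\ell_n(a_n)$.

\emph{Item~\ref{it:clock}.} Item~\ref{it:upper} with constant $b_n$, together with~\eqref{eq:osc}, shows that $\tau_\infty=\infty$ almost surely on $\cN$. Conversely, consider $\cS\cap\{U\in R\}$.

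If $Z_\infty<\infty$, then $\sum_nZ_n\PP(X_n\neq1)<\infty$ by~\eqref{eq:CL}. So eventually every individual has exactly one child, and $\kappa_n=0$.

Otherwise, there is a rational $s>q'$ with $4<\zeta(s)<\infty$. For large $n$,~\eqref{eq:Jk} applies to $p_n=G_n$ at this $s$, and $G_n(s)$ is bounded away from $0$. Since $\sum_nJ_n(s)<\infty$ almost surely, we get $\sum_nk_n(1)<\infty$. As $k_n(1)=\E[\kappa_n\mid\F_n]$, we conclude that $\tau_\infty<\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:test}}

Both directions use a sequence of \emph{trials}. Fix $\gamma\in\{1,2\}$, and call a time $n$ \emph{admissible} if $p_n(s_0)\leq\gamma\eps_n\leq p_n(s_1)$. Trial $j$ starts at time $T_j$, the first admissible time at or after the end of trial $j-1$. The first trial starts at the first admissible time. Set $e_j:=\eps_{T_j}$, and let $\sigma_j$ be the smallest point with
\[
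p_{T_j}(\sigma_j)=\gamma e_j .
\]
The trial ends at a stopping time $T_j'>T_j$ specified below, and occupies the times $T_j\leq n<T_j'$. If $T_j=\infty$, we set $e_j:=0$ and ignore the trial. Each $\sigma_j$ takes countably many values, so almost sure statements for fixed $s$ also apply at $\sigma_j$.

On $\cE$ we have $p_n(s_1)\to1$. Hence, on $\cE$, every large time $n$ that lies outside all trials satisfies
\begin{equation}\label{eq:outside}
p_n(s_0)>\gamma\eps_n .
\end{equation}

\begin{proof}[Proof in the convergent case]
Take $\gamma=2$. End trial $j$ as soon as $p_n(\sigma_j)\notin[e_j,4e_j]$ or $\eps_n<e_j/2$. On $\cE$ every trial ends, as $p_n(\sigma_j)$ tends to $0$ or $1$. During trial $j$,
\begin{equation}\label{eq:during}
\eps_n\leq e_j\leq p_n(\sigma_j)\leq8\eps_n\leq p_* .
\end{equation}
Consider
\[
Y_n:=\sum_{j\colon T_j\leq n}\Big(\sqrt{p_{n\wedge T_j'}(\sigma_j)}-\sqrt{2e_j}\Big)^2 .
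\]
The $j$th term vanishes at time $T_j$. By~\eqref{eq:J},~\eqref{eq:during} and~\eqref{eq:H1}, during trial $j$,
\[
\E[Y_{n+1}-Y_n\mid\F_n]=\sqrt{2e_j/p_n(\sigma_j)}\;J_n(\sigma_j)\leq\sqrt2KL_n(\eps_n),
\]
and outside the trials $Y_{n+1}=Y_n$. A non-negative submartingale has a finite limit almost surely on the event that its compensator is bounded. So $Y_n$ has a finite limit on $\cE\cap\{\sum_nL_n(\eps_n)<\infty\}$, and we now work on this event.

A trial ending with $p_n(\sigma_j)\notin[e_j,4e_j]$ contributes at least $(\sqrt2-1)^2e_j$ to this limit. After any other trial, $e_{j+1}<e_j/2$. Since $(e_j)$ is non-increasing, it follows that $\sum_je_j<\infty$. Moreover,
\[
\PP\Big(\lim_np_n(\sigma_j)=1\,\Big|\,\F_{T_j}\Big)\leq2e_j .
\]
By the conditional Borel--Cantelli lemma, $U\geq\sigma_j$ in all but finitely many trials. During those trials, $p_n(U)\geq p_n(\sigma_j)\geq\eps_n$ by~\eqref{eq:during}. At large times outside the trials, $p_n(U)\geq p_n(s_0)>\eps_n$ by~\eqref{eq:outside}. Thus $p_n(U)\geq\eps_n$ for all large $n$.
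\end{proof}

\begin{proof}[Proof in the divergent case]
Take $\gamma=1$, and end trial $j$ as soon as $p_n(\sigma_j)\notin[e_j/2,p_*]$. Let
\[
f_j(p):=\sqrt{e_jp}+p(1-p).
\]
By~\eqref{eq:J} and~\eqref{eq:H2}, during trial $j$, writing $p_n=p_n(\sigma_j)$,
\[
f_j(p_n)-\E[f_j(p_{n+1})\mid\F_n]=\frac12\sqrt{\frac{e_j}{p_n}}\,J_n(\sigma_j)+\Gamma_n(\sigma_j)\geq\frac{L_n(e_j)}{2K}\geq\frac{L_n(\eps_n)}{2K}.
\]
As $f_j\geq0$ and $f_j(e_j)\leq2e_j$, optional stopping gives
\begin{equation}\label{eq:cost}
\E\Big[\sum_{T_j\leq n<T_j'}L_n(\eps_n)\,\Big|\,\F_{T_j}\Big]\leq4Ke_j .
\end{equation}
On $\cE$ we have $p_n(s_0)\to0$. So, by~\eqref{eq:outside} and~\eqref{eq:H2}, large times outside the trials satisfy
\[
L_n(\eps_n)\leq L_n(p_n(s_0))\leq5KJ_n(s_0),
\]
and the right side is almost surely summable. Together with~\eqref{eq:cost} and the conditional Borel--Cantelli lemma, this shows that $\sum_je_j=\infty$ almost surely on $\cE\cap\{\sum_nL_n(\eps_n)=\infty\}$. We now work on this event.

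Let $B_j\in\F_{T_{j+1}}$ be the event that trial $j$ starts and does not end with $p_n(\sigma_j)<e_j/2$. Optional stopping gives $e_j\leq e_j/2+\PP(B_j\mid\F_{T_j})$. Hence infinitely many $B_j$ occur, and so infinitely many trials end with $p_{T_j'}(\sigma_j)>p_*$.

Let $A_k:=\cE\cap\{\exists j\geq k\colon T_j<\infty,\ U<\sigma_j\}$. For $j\geq k$, at time $n=T_j'$,
\[
\PP(A_k\mid\F_n)\geq p_n(\sigma_j)-\PP(\cE^c\mid\F_n).
\]
The last term tends to $0$ on $\cE$, so $\limsup_n\PP(A_k\mid\F_n)\geq p_*$. By L\'evy's zero-one law, every $A_k$ occurs. Finally, $U<\sigma_j$ implies $p_{T_j}(U)<\eps_{T_j}$, by strict monotonicity.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:upper} and~\ref{lem:lower}}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
The second comparison follows from Lemma~\ref{lem:one}. For $0<\lambda\leq\theta$, the variable $V:=e^{(z\psi(\lambda)-\lambda S)/2}$ has $\E V^2=1$ and $\E V=e^{-z\Delta(\lambda)}$. So $\E[(V-1)^2]=2(1-e^{-z\Delta(\lambda)})$, and Markov's inequality and Lemma~\ref{lem:one} give
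\begin{equation}\label{eq:cheb}
\PP\big(|\lambda S-z\psi(\lambda)|>1\big)\leq Kz\beta(\lambda).
\end{equation}

\emph{Upper bound.} On $\{|\theta S-t|\leq1\}$ we have $t/S\leq4\theta/3$, and so
\[
t^2\kappa\leq2\theta^2\sum_j(X^{(j)}-S/z)^2\leq2\sum_j\theta^2(X^{(j)}-\nu)^2 .
\]
With~\eqref{eq:cheb}, this gives $\E[\min\{1,t^2\kappa\}]\leq Kz\beta(\theta)$. The left side is also at most $1$.

\emph{Lower bound.} Fix an absolute constant $c_1\in(0,1/4]$ such that the right side of~\eqref{eq:cheb} is at most $1/2$ when $z\beta(\lambda)\leq c_1$. We claim that
\begin{equation}\label{eq:claim}
\E[\min\{1,t^2\kappa\}]\geq cz\beta(\lambda)\qquad\text{whenever }\lambda\leq\theta\text{ and }z\beta(\lambda)\leq c_1 .
\end{equation}
This suffices. If $z\beta(\theta)\leq c_1$, take $\lambda=\theta$. Otherwise, since $\beta$ is continuous and non-decreasing with $\beta(0+)=\PP(X=\infty)$, either $z\beta(\lambda)=c_1$ for some $\lambda\leq\theta$, or $z\PP(X=\infty)\geq c_1$. In the first case use~\eqref{eq:claim}. In the second, $\PP(S=\infty)\geq1-e^{-c_1}$.

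To prove~\eqref{eq:claim}, form the pairs $(X^{(2i-1)},X^{(2i)})$ for $i\leq\lfloor z/2\rfloor$. Let $E_i$ be the event that $\nu$ lies weakly between the two members of pair $i$. On $E_i$, set
\[
d_i:=\lambda|X^{(2i-1)}-X^{(2i)}|,\qquad\alpha_i:=\min\{1,d_i^2\},
\]
and set $\alpha_i:=0$ off $E_i$. Given $X^{(2i)}$, the event $E_i$ has probability at least $1/2$, and on it $d_i\geq\lambda|X^{(2i)}-\nu|$. With the triangle inequality, this gives $\beta(\lambda)/2\leq\E\alpha_i\leq4\beta(\lambda)$. Thus $w:=\sum_i\E\alpha_i$ satisfies $z\beta(\lambda)/6\leq w\leq1/2$.

Let $H_i$ be the event that the $z-2$ variables outside pair $i$ sum to at most $(t+1)/\lambda$. It is independent of pair $i$, and $\PP(H_i)\geq1/2$ by~\eqref{eq:cheb}, as $z\psi(\lambda)\leq t$. Since $\lambda\nu\leq2$, on $E_i\cap H_i$ we have $\lambda S\leq t+5+d_i\leq3t+d_i$. If $0<S<\infty$, it follows that
\[
\frac{td_i}{\lambda S}\geq\frac{\min\{1,d_i\}}4\qquad\text{on }E_i\cap H_i .
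\]
Also $\sum_j(X^{(j)}-S/z)^2\geq\frac12\sum_i(X^{(2i-1)}-X^{(2i)})^2$. Hence, for every value of $S$,
\[
32\min\{1,t^2\kappa\}\geq\min\Big\{1,\sum_i\alpha_i\one_{H_i}\Big\}\geq\sum_i\alpha_i\one_{H_i}-\sum_{i<i'}\alpha_i\alpha_{i'} .
\]
The last step uses $\min\{1,\sum u_i\}\geq1-\prod(1-u_i)\geq\sum u_i-\sum_{i<i'}u_iu_{i'}$ for $u_i\in[0,1]$. The right side has expectation at least $w/2-w^2/2\geq w/4$, which proves~\eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
The number $\eta_0:=1-e^{-\theta D}$ is a median of $\eta$, so $\eta_0\leq2p$. Hence $D<\infty$ and $\eta_0\leq\theta D\leq4p$. We have
\[
J=2\sqrt p\,(\sqrt p-\E\sqrt\eta)\leq2p,\qquad\Var\sqrt\eta=(\sqrt p+\E\sqrt\eta)(\sqrt p-\E\sqrt\eta).
\]
So, by~\eqref{eq:median}, $J\asymp\Var\sqrt\eta\asymp\E[(\sqrt\eta-\sqrt{\eta_0})^2]$. If $D=0$, then $J\asymp p$ and $\ell(a)=a$, and we are done.

Suppose $D>0$, and let $y:=(\sqrt{S/D}-1)^2$. The function $g(v):=\sqrt{1-e^{-v^2}}$ is bounded and increasing, with $e^{-v^2}\leq g'(v)\leq1$. Thus $|g(v)-g(v_0)|\asymp\min\{1,|v-v_0|\}$ for $v_0\in[0,1]$ and $v\in[0,\infty]$. Taking $v=\sqrt{\theta S}$ and $v_0=\sqrt{\theta D}$, we obtain
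\begin{equation}\label{eq:Jy}
J\asymp\E[\min\{1,\theta Dy\}].
\end{equation}
As $\theta D\leq4p$ and $J\leq2p$, the first assertion follows.

For the second, suppose first that $\eta_0<p/2$. Then $\PP(\eta\leq p/2)\geq1/2$, so $J\geq cp$ and $\ell(\eps)\leq\eps\leq K(\eps/p)J$. Suppose instead that $\eta_0\geq p/2$, so that $\theta D\geq p/2$. By~\eqref{eq:Jy},
\[
\ell(\eps)\leq\frac\eps p\,\E[\min\{1,py\}]+\PP(py>1)\leq K\frac\eps pJ+\PP(py>1).
\]
If $py>1$, then $S/D>1/p$. This gives $\theta S>1/2$, and hence $\eta-p>1/3$. So $\PP(py>1)\leq9\Var\eta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:realise}}\label{sec:realise}

\begin{proof}[Proof of Theorem~\ref{thm:realise}]
It suffices to treat $q=0$ and $r=1$. Indeed, adding an initial generation whose offspring number is $0$, $1$ or $\infty$ with probabilities $q$, $r-q$ and $1-r$ transforms $R$ by $s\mapsto q+(r-q)s$. If $O=(0,1)$, take $X_n\equiv3$.

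Otherwise, choose a countable dense subset $Q$ of $(0,1)\setminus O$ which contains every endpoint in $(0,1)$ of a component of $O$. Choose a sequence $(u_n)$ in $Q$ which takes each value of $Q$ along some infinite arithmetic progression. Since $C_n(\cdot)$ depends only on the laws of $X_0,\dots,X_{n-1}$, we can define recursively
\[
h_n:=\max\{2,\lceil C_n(u_n)\rceil\},\qquad\PP(X_n=2+h_n)=\frac1{h_n}=1-\PP(X_n=2).
\]
Then $\E X_n=3$, $\nu_n=2$ and $2\theta\leq\psi_n(\theta)\leq3\theta$. So $2\leq C_{n+1}(s)/C_n(s)\leq3$, and
\begin{equation}\label{eq:term}
C_n(s)\,\beta_n\big(1/C_{n+1}(s)\big)\asymp\min\Big\{\frac{C_n(s)}{h_n},\frac{h_n}{C_n(s)}\Big\}.
\end{equation}
For $s\in Q$, this is of order one infinitely often, so $Q\cap R=\emptyset$. Since $R$ is open, $R\subseteq O$.

For the reverse inclusion, we claim that if $s<s'$ and one of these points lies in $Q$, then $\rho_n:=C_n(s')/C_n(s)$ grows at least geometrically. With $g_n(\theta):=\psi_n(\theta)/\theta$,
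\[
\frac{\rho_{n+1}}{\rho_n}=\frac{g_n(\theta_{n+1}(s'))}{g_n(\theta_{n+1}(s))}\geq1,
\]
so $\rho_n\geq\rho_0>1$. Uniformly in $y>0$,
\[
g_n(y/h_n)=2+\frac{1-e^{-y}}y+O(1/h_n),
\]
and the main term is continuous and strictly decreasing in $y$. Consider the large $n$ with $u_n\in\{s,s'\}$. Along these, $h_n\to\infty$, one of the numbers $h_n\theta_{n+1}(s)$ and $h_n\theta_{n+1}(s')$ lies in $[1/3,1]$, and their ratio is at least $\rho_0$. Hence $\rho_{n+1}/\rho_n\geq1+c$ for these $n$, with $c=c(s,s')>0$. They include the tail of an arithmetic progression, which proves the claim.

Now let $s$ lie in a component $(s_-,s_+)$ of $O$. For each $n$, either $u_n\leq s_-$ or $u_n\geq s_+$. The right side of~\eqref{eq:term} is at most $(C_n(s_-)+2)/C_n(s)$ in the first case, and at most $C_n(s)/C_n(s_+)$ in the second. The first case does not arise if $s_-=0$, nor the second if $s_+=1$. Both bounds are summable by the claim, so $s\in R$.
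\end{proof}

\section{Proofs of Corollaries~\ref{cor:lil} and~\ref{cor:bgw}}\label{sec:cor}

We use the upper test in the form~\eqref{eq:pred}. Note that $k_n(t)\asymp k_n(1)$ for $1\leq t\leq7$, and that $\tau_n\sim\sum_{m<n}k_m(1)$ on $\cN$.

\begin{proof}[Proof of Corollary~\ref{cor:bgw}]
In both cases $\E X=\infty$, so $q'=q<r=1$ and $\theta_n(s)\to0$. The $n$th term in~\eqref{eq:R} is $\beta(\theta)/\psi(\theta)$ at $\theta=\theta_{n+1}(s)$.

In the first case, Karamata's theorems give $\beta(\theta)\asymp\psi(\theta)\asymp\PP(X>1/\theta)$ as $\theta\to0$. So $R=\emptyset$. By Lemma~\ref{lem:upper}, on $\cS$ we have $k_n(t)\asymp1$ for large $n$, uniformly in $t\geq1$. This gives the upper test, and also $\tau_n\asymp n$. As $Z_n\to\infty$, the conditional law of $Z_{n+1}/D_n$ converges to a non-degenerate stable law. Since $\min\{1,ay\}\geq a\min\{1,y\}$ for $a\leq1$, we get $\ell_n(a)\asymp a$, and the lower test follows.

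In the second case, $\psi(\theta)\sim c\theta\log(1/\theta)$ and $\beta(\theta)\asymp\theta$. Hence $y_n:=\log C_n(s)$ satisfies $y_{n+1}-y_n=\log y_{n+1}+O(1)$, and so $y_n\sim n\log n$. The terms in~\eqref{eq:R} are of order $1/(n\log n)$, so $R=\emptyset$. By~\eqref{eq:switch}, $\log Z_n\sim n\log n$ on $\cS$. Lemma~\ref{lem:upper} now gives, for large $n$,
\[
k_n(t)\asymp\frac t{n\log n}\qquad\text{uniformly in }1\leq t\leq n .
\]
Terms with $b_n>n$ are summable in both series, so the test follows. Finally, $\tau_n\asymp\log\log n$, and the last assertion follows from~\eqref{eq:lil}, proved next.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lil}]
Let $\bar\tau_n:=\max\{\tau_n,3\}$ and $b_n:=\log\bar\tau_n+\gamma\log\log\bar\tau_n$. We have $\kappa_n\leq\min\{1,b_n^2\kappa_n\}\leq b_n^2\kappa_n$ and $\tau_{n+1}-\tau_n=\kappa_n\leq1$. By comparison with an integral, on $\{\tau_\infty=\infty\}$ the series in Item~\ref{it:upper} of Theorem~\ref{thm:tests} diverges for $\gamma=1$ and converges for $\gamma>3$. This proves~\eqref{eq:lil}. The value $1$ is attained in the first case of Corollary~\ref{cor:bgw}, where $\tau_n\asymp n$.

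To attain $3$, we build the environment in stages. Stage $j$ starts at time $n_j$, with $X_{n_j}\equiv N_j$. It continues for $1\leq i\leq m_j$ with
\[
\PP(X_{n_j+i}=1+2^i)=2^{-i}=1-\PP(X_{n_j+i}=1).
\]
Within the stage, $Y_i:=2^{-i}Z_{n_j+i}$ is a martingale with $Y_1\geq N_j/2$ and $Y_{i+1}\geq Y_i/2$, and its conditional variance is at most $Y_i/4$. Lemma~\ref{lem:upper} gives
\begin{equation}\label{eq:gauss}
k_{n_j+i}(t)\asymp t^2/Y_i\qquad\text{whenever }t\geq1\text{ and }Y_i\geq\max\{t,4\}^2 .
\end{equation}
The identity $1/y'=1/y-(y'-y)/y^2+(y'-y)^2/(y^2y')$ shows that $Y_i^{-1}\exp(-\sum_{l<i}1/Y_l)$ is a supermartingale. So, for all $t,h>0$,
\begin{equation}\label{eq:ville}
\PP\Big(\exists i\colon Y_i<t^2,\ \sum_{l<i}1/Y_l\leq h\Big)\leq\frac{2t^2e^h}{N_j}.
\end{equation}
If the stage were continued forever, we would have $\sum_l1/Y_l=\infty$ almost surely, since $(Y_i)$ has a finite limit.

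Put $A_n:=3+\sum_{m<n}k_m(1)\leq n+3$ and $b_n:=\log A_n+3\log\log A_n$. Given $n_j$, choose $M_j$ with $\int_{n_j+4}^{M_j}\mathrm{d}u/(u\log u)\geq1$, and set $t_j:=4\log M_j$. By~\eqref{eq:gauss} and~\eqref{eq:ville}, we can choose $N_j$ and then $m_j$ so large that the following has probability at least $1-2^{-j}$: the sequence $A_n$ exceeds $M_j$ during stage $j$, and $Y_i\geq t_j^2$ at all earlier steps of the stage.

At those steps $b_n\leq t_j$, so~\eqref{eq:gauss} gives
\[
e^{-b_n}k_n(b_n)\geq c\,\frac{A_{n+1}-A_n}{A_n\log A_n}.
\]
On this event, stage $j$ therefore contributes at least $c$ to the series in~\eqref{eq:pred}. By the Borel--Cantelli lemma, almost surely $A_n\to\infty$ and~\eqref{eq:pred} holds. Hence $\PP(\cN)=1$ and $Z_n>b_nC_n(U)$ infinitely often. Since $\tau_n\sim A_n$, the limit superior in~\eqref{eq:lil} equals $3$.
\end{proof}

\end{document}
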